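# Exact Many-body Decay of the Lowest Sound Mode of a Box-trapped Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest axial sound mode of a box-trapped condensate decays by merging its quanta into higher modes. This process has been modeled by eliminating one lossy auxiliary mode perturbatively and applying mean-field theory, which gives cubic damping with a fitted coefficient. We keep the entire ladder of harmonics, with microscopic three-phonon couplings and complex frequencies quadratic in the mode index, and solve its master equation with neither approximation. We obtain the complete undriven decay spectrum and an exact steady state for every drive strength, frequency and coupling. The cube-root response is recovered as a limit. We prove that at strong drive it gives way to a square-root law whose prefactor and line shape are independent of all damping rates.

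---

An elementary excitation usually decays by splitting into excitations of lower energy. At the bottom of a discrete spectrum this route is closed, and energy leaves a mode only when several of its quanta combine. Such merging feeds the turbulent cascades of shaken quantum gases [1]. Amplitude-dependent damping has also been resolved mode by mode in one-dimensional gases [2].

Zhang *et al.* [3] isolated this process in a box-trapped Bose–Einstein condensate (BEC). On resonance, the velocity amplitude grew with the drive strength as $v_{\rm m}\propto U_{\rm s}^{0.32(1)}$. In their model, two quanta of frequency $\omega_d$ couple with strength $\lambda$ to a mode of frequency $\omega_b$ and loss rate $\gamma$. Eliminating that mode gives a two-body coefficient $\kappa_2=2\lambda^2/(2\omega_d-\omega_b+i\gamma)$, and mean-field theory then gives $v_{\rm m}\propto U_{\rm s}^{1/3}$. The coefficient is fitted, and the derivation requires the auxiliary mode to stay nearly empty.

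The reduced one-mode problem has a known quantum steady state [4]. The coherent-absorber method [5], later understood as a hidden time-reversal symmetry [6], has extended such solutions to collectively interacting bosons, spin chains and fermions [7]. To our knowledge, none of these solutions contains three-wave mixing between dynamical modes. In this Letter we solve a model in which infinitely many modes mix in this way, with no more parameters than the model of Ref. [3].

Consider $N$ atoms of mass $m$ and chemical potential $\mu$ in a box of length $L$, driven by an axial force $(U_{\rm s}/L)\cos\omega t$. The axial modes $a_n$ have frequencies close to $n\omega_d$, so every merger $n+k\to(n+k)$ is nearly resonant. In the rotating frame, Thomas–Fermi hydrodynamics gives (Section I of the Supplemental Material)

$$
\frac H\hbar=\sum_n\Delta_na_n^\dagger a_n+\frac g2\sum_{n,k}\sqrt{nk(n+k)}\,\big(a_{n+k}^\dagger a_na_k+{\rm H.c.}\big)+f(a_1+a_1^\dagger),\tag{1}
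$$

$$
g=\frac34\,\omega_d\sqrt{\frac{\hbar\omega_d}{N\mu}},\qquad f=\frac{U_{\rm s}}{\pi^2\hbar}\sqrt{\frac{N\hbar\omega_d}{\mu}}.\tag{2}
$$

Here $\Delta_n=\omega_n-n\omega$, and $\lambda=g/\sqrt2$. As in Ref. [3], all other modes act as a zero-temperature bath:

$$
\dot\rho=\mathcal L\rho=-\frac i\hbar[H,\rho]+\sum_n\gamma_n\big(2a_n\rho a_n^\dagger-\{a_n^\dagger a_n,\rho\}\big).\tag{3}
$$

Our one additional assumption is that the complex frequencies are quadratic in $n$:

$$
\Delta_n-i\gamma_n=nc_n,\qquad c_n=p+q(n-1),\tag{4}
$$

with $p=\omega_d-\omega-i\gamma_1$, $\gamma_1\ge0$ and $\nu\equiv-{\rm Im}\,q>0$. This includes viscous damping, $\gamma_n\propto n^2$. Our main interest is the protected case $\gamma_1=0$, in which only the lowest mode is lossless and $2q=\omega_b-2\omega_d-i\gamma$.

We begin with free decay. Let $K$ be Eq. (1) with $f=0$ and $\Delta_n\to\Delta_n-i\gamma_n$. It conserves the *level* $\hat\ell=\sum_nn\,a_n^\dagger a_n$, and it is a Calogero–Sutherland operator [8,9] at complex coupling. Its eigenvalues at level $\ell$ are labeled by Young diagrams $Y$ with $\ell$ boxes (Section II):

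$$
E_Y=\ell p+\sum_{(i,j)\in Y}\big[(i-1)\epsilon_1+(j-1)\epsilon_2\big],\qquad \epsilon_{1,2}=q\pm\sqrt{q^2+g^2}.\tag{5}
$$

The undriven Liouvillian has eigenvalues $-i(E_Y-E_{Y'}^*)$. We label the roots so that their decay rates $\epsilon_k''=-{\rm Im}\,\epsilon_k$ obey $\epsilon_1''\le\epsilon_2''$.

In the protected case, a single column gives

$$
E=\ell p+\tfrac12\epsilon_1\ell(\ell-1),\qquad \epsilon_1(\epsilon_1+2\omega_d-\omega_b+i\gamma)=2\lambda^2.\tag{6}
$$

Thus the two-body form of Ref. [3] holds on this branch to all orders in $\lambda$, with $\kappa_2$ replaced by $\epsilon_1$. However, the branch is the longest-lived one only up to $\ell_*=1+\epsilon_2''/\epsilon_1''$. For $\ell\gg\ell_*$ the slowest rate grows as $\frac23\sqrt{2\epsilon_1''\epsilon_2''}\,\ell^{3/2}$. If $\omega_b=2\omega_d$ and $\gamma>2g$, this equals $\frac43\lambda\ell^{3/2}$, independently of $\gamma$.

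We now turn on the drive. Define $|\chi\rangle=\sum_\ell|\chi_\ell\rangle$ by

$$
|\chi_0\rangle=p|0\rangle,\qquad|\chi_1\rangle=-fa_1^\dagger|0\rangle,\qquad|\chi_\ell\rangle=-fK^{-1}a_1^\dagger|\chi_{\ell-1}\rangle\quad(\ell\ge2).\tag{7}
$$

Each step is a finite matrix inversion. Our central result is that, **for all values of the parameters, Eq. (3) has the normalizable steady state**

$$
\rho=\frac1Z\sum_{k_1,k_2,\dots\ge0}\Big(\prod_n\frac{a_n^{k_n}}{k_n!}\Big)|\chi\rangle\langle\chi|\Big(\prod_na_n^{\dagger k_n}\Big),\qquad Z=\langle\chi|2^{\hat n}|\chi\rangle,\tag{8}
$$

where $\hat n=\sum_na_n^\dagger a_n$. A normally ordered monomial of degree $d$ has the mean value it takes in the pure state $|\psi\rangle=Z^{-1/2}2^{\hat n/2}|\chi\rangle$, multiplied by $2^{-d/2}$.

The form of Eq. (8) is the one suggested by the absorber method [5]. The obstacle is that stationarity imposes one condition on $|\chi\rangle$ for each mode. We show in Section III that, precisely under Eq. (4), these conditions close into the positive half of the Virasoro algebra and can all be met. The state $|\psi\rangle$ is then a Whittaker vector. Such vectors are known in conformal field theory [10,11], and their appearance as the solution of this dissipative problem is what is new here.

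For $\gamma_1=0$ and $|q|\to\infty$ at fixed $\kappa_2$, Eq. (8) reduces to the one-mode solution. At large occupation this gives the resonant law $|\langle a_1\rangle|=(f/|\kappa_2|)^{1/3}$ of Ref. [3] (Section IV).

At any finite $q$ that law eventually fails. Let $f\to\infty$ at fixed $g$, $q$, $\gamma_1$ and scaled detuning $r=\pi(\omega_d-\omega)/(4\sqrt{2fg})$. We prove in Section V that, for $|r|\le1$,

$$
\sqrt{\frac gf}\,\langle a_1\rangle\to-\frac{8\sqrt2}{3\pi}\Big[\tfrac32r-r^3+i(1-r^2)^{3/2}\Big].\tag{9}
$$

The modulus of the bracket is $\sqrt{1-3r^2/4}$, and the amplitude continues to fall for $|r|>1$. The resonant amplitude and the full width at half maximum therefore become

$$
v_{\rm m}\simeq\frac{64\sqrt2}{3\sqrt3\,\pi^3}\sqrt{\frac{U_{\rm s}}m}\approx0.56\sqrt{\frac{U_{\rm s}}m},\qquad\Gamma\simeq\frac{4\sqrt6}{\pi^2}\,\omega_d\sqrt{\frac{U_{\rm s}}\mu}.\tag{10}
$$

The limiting waveform is the periodic shock of classical resonant acoustics [12]. Here it is derived from the quantum steady state without assuming that correlations factorize. The result holds for any $\nu/g$, including values for which no classical description of the shock front applies.

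We can compare Eq. (10) with the fit reported in Ref. [3]. With $U_{\rm s}/k_{\rm B}$ in nK, and the fit evaluated in the rotating-wave approximation, the two give:

| | Fit of Ref. [3] | Eq. (10), no fit |
|---|---|---|
| $v_{\rm m}$ (µm/s) | $147\,U_{\rm s}^{1/3}$ | $174\,U_{\rm s}^{1/2}$ |
| $\Gamma/\omega_d$ | $0.87\,U_{\rm s}^{2/3}$ | $0.69\,U_{\rm s}^{1/2}$ |

The magnitudes agree to about 20% between 0.1 and 1 nK, but the exponents do not agree. For that experiment Eq. (2) gives $g\approx10^{-3}\omega_d$. If the auxiliary mode is the second harmonic, the fitted $|\kappa_2|=6.9\times10^{-6}\omega_d$ implies $\ell_*\approx(g/|\kappa_2|)^2\approx2\times10^4$. This occupation is reached near 0.5 nK, where the auxiliary mode is no longer nearly empty. The persistence of the measured exponent beyond this point is therefore explained neither by eliminating the second harmonic nor by our model. The flow there already reaches about 0.4 of the sound speed, so Eq. (1) is only a rough description. A test of Eq. (10) needs $U_{\rm s}\ll\mu$ together with $\sqrt{fg}\gg g,|q|,\gamma_1$.

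Two further limitations should be stated. First, Eq. (4) models the bath and the dispersion; it is not derived from Bogoliubov theory. Second, we do not prove that every initial state relaxes to Eq. (8). For $\gamma_1>0$, Eq. (5) shows that the perturbation series in $f$ for the steady state is unique, and Eq. (8) sums it. The protected case is the limit $\gamma_1\to0$ of this state.

In conclusion, we have solved a quantum model of the decay of the lowest sound mode through all of its harmonics. The solution contains cubic damping as a limit, identifies the occupation at which two-body decay stops being the slowest channel, and yields a response free of adjustable parameters at strong drive. It also provides an exact benchmark for approximate theories of driven quantum cascades.

# Supplemental Material

## I. Derivation of the Ladder Hamiltonian

The Thomas–Fermi energy is $\int d^3r\,[m\varrho v^2/2+\mu\,\delta\varrho^2/(2\varrho_0)]$, where $\varrho=\varrho_0+\delta\varrho$ and $\varrho_0=N/V$. With $\zeta=\pi z/L$, its quadratic part is diagonalized by

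$$
\delta\varrho=\sqrt{\frac{\hbar\omega_d\varrho_0}{\mu V}}\sum_n\sqrt n\cos(n\zeta)(a_n+a_n^\dagger),\qquad v=i\sqrt{\frac{\hbar\omega_d}{mN}}\sum_n\sqrt n\sin(n\zeta)(a_n-a_n^\dagger).
$$

In the cubic part $\int m\,\delta\varrho\,v^2/2$, consider the resonant term $a_{n+k}^\dagger a_na_k$ with $n\neq k$. Any of the three operators can come from $\delta\varrho$, and each choice contributes $\frac14\hbar\omega_d\sqrt{\hbar\omega_d/(N\mu)}\sqrt{nk(n+k)}$. For $n=k$ the total is halved. This gives $g$.

The potential $-U_{\rm s}(z/L)\cos\omega t$ contributes $2\hbar f\cos\omega t\,(a_1+a_1^\dagger)$. Dropping nonresonant terms gives Eq. (1). Averaging $v$ over the box gives the response at frequency $\omega$,

$$
v_{\rm m}=\frac4\pi\sqrt{\frac{\hbar\omega_d}{mN}}\,|\langle a_1\rangle|.
$$

From here on we write $J_n=\sqrt n\,a_n$ and $J_{-n}=J_n^\dagger$ for $n\geq1$, so that

$$
K=\sum_nc_nJ_{-n}J_n+\frac g2\sum_{n,k}\big(J_{-n-k}J_nJ_k+J_{-n}J_{-k}J_{n+k}\big).
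$$

## II. Spectrum of the Undriven Ladder

We use the following result [8]. On symmetric functions with power sums $\mathsf p_n$, and with $\partial_n=\partial/\partial\mathsf p_n$, the operator

$$
\mathsf D=\frac\beta2\sum_{n,k}nk\,\mathsf p_{n+k}\partial_n\partial_k+\frac12\sum_{n,k}(n+k)\mathsf p_n\mathsf p_k\partial_{n+k}+\frac{\beta-1}2\sum_nn(n-1)\mathsf p_n\partial_n
$$

is triangular in the monomial basis, with diagonal entries $\sum_{(i,j)\in Y}[\beta(j-1)-(i-1)]$. Its entries are polynomial in $\beta$, so this holds for complex $\beta$.

Represent $J_{-n}=-(\epsilon_1/g)\mathsf p_n$ and $J_n=-(g/\epsilon_1)n\partial_n$. Since $\epsilon_1+\epsilon_2=2q$ and $\epsilon_1\epsilon_2=-g^2$, we find $K=p\hat\ell-\epsilon_1\mathsf D$ with $\beta=-\epsilon_2/\epsilon_1$. This is Eq. (5). Quantum jumps strictly lower the level, so the undriven Liouvillian is block triangular and its eigenvalues follow from those of $K$ [13].

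The $\epsilon_k$ are the eigenvalues of the dissipative matrix $\begin{pmatrix}0&g\\g&2q\end{pmatrix}$, so $\epsilon_k''\ge0$. A real root of $\epsilon^2-2q\epsilon-g^2=0$ would need $\nu\epsilon=0$, which is impossible. Hence $\epsilon_k''>0$, and $K$ is invertible at every level $\ell\ge2$. It is also invertible at level 1 if $p\ne0$.

For $\gamma_1=0$, the slowest rate at level $\ell$ is the sum of the $\ell$ smallest numbers $i\epsilon_1''+j\epsilon_2''$ with $i,j\ge0$. These lie in one column when $\ell\le\ell_*$. For large $\ell$ they fill a triangle $i\epsilon_1''+j\epsilon_2''\le\sqrt{2\epsilon_1''\epsilon_2''\ell}$, and their mean is two thirds of this bound.

## III. Exact Steady State

*Reduction to constraints.* For $n\ge1$ define

$$
P_n=\sum_{k=1}^{n-1}J_kJ_{n-k},\qquad R_n=\sum_{k\ge1}J_{-k}J_{n+k},\qquad C_n=c_nJ_n+\frac g2(P_n+R_n).
$$

Then $K=\sum_nJ_{-n}C_n$. Let $x_n,d_n$ denote left multiplication by $J_{-n},J_n$. Let $\bar x_n,\bar d_n$ denote right multiplication by $J_n,J_{-n}$. Equation (8) reads $\rho\propto e^{\mathcal J}|\chi\rangle\langle\chi|$ with $\mathcal J=\sum_nd_n\bar d_n/n$.

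Write $K_f(x,d)$ for left multiplication by the normally ordered operator $K+f(J_1+J_{-1})$. A bar conjugates the coefficients and exchanges barred and unbarred variables. Then

$$
i\mathcal L=K_f(x,d)-\bar K_f(\bar x,\bar d)+\sum_n(\bar c_n-c_n)d_n\bar d_n.
$$

Conjugation by $e^{\mathcal J}$ sends $x_n\to x_n-\bar d_n$ and $\bar x_n\to\bar x_n-d_n$. Expanding,

$$
K_f(x-\bar d,d)=K_f(x,d)-\sum_n\bar d_n\Big[c_nd_n+\frac g2P_n+gR_n+f\delta_{n1}\Big]+\frac g2\sum_nd_n\bar P_n.
$$

We subtract the barred version of this equation and add the jump term. Using $K_f=\sum_nx_n(C_n+f\delta_{n1})+fd_1$ gives

$$
ie^{-\mathcal J}\mathcal Le^{\mathcal J}=\sum_n(x_n-2\bar d_n)(C_n+f\delta_{n1})-\sum_n(\bar x_n-2d_n)(\bar C_n+f\delta_{n1}).
$$

Therefore Eq. (8) is stationary if

$$
C_n|\chi\rangle=-f\delta_{n1}|\chi\rangle\qquad\text{for all }n\ge1.\tag{S1}
$$

*Solution of the constraints.* For $n,k\geq 1$ we have $[R_n,J_k]=-kJ_{n+k}$. It follows that $[R_n,R_k]=(n-k)R_{n+k}$ and

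$$
[R_n,P_k]+[P_n,R_k]=2\sum_{j=1}^{n+k-1}(n-j)J_jJ_{n+k-j}=(n-k)P_{n+k}.
$$

The linear terms of $[C_n,C_k]$ are $\frac g2(nc_n-kc_k)J_{n+k}$. The identity $nc_n-kc_k=(n-k)c_{n+k}$ holds exactly when $c_n$ is affine in $n$, which is Eq. (4). Hence

$$
[C_n,C_k]=\frac g2(n-k)C_{n+k}.\tag{S2}
$$

Let $\mathcal U$ be the enveloping algebra of the abstract Lie algebra (S2), graded by $\deg C_n=n$. By the Poincaré–Birkhoff–Witt theorem, $\dim\mathcal U_\ell$ is the number of partitions of $\ell$. This is also the dimension of the level-$\ell$ Fock space $\mathcal F_\ell$.

Assume $p\neq0$, and define $\Phi_\ell:\mathcal F_\ell\to\mathcal U_\ell^*$ by $(\Phi_\ell w)(X)=\langle0|X|w\rangle$. This map is injective, by induction on $\ell$. Indeed, $\Phi_\ell w=0$ implies $\Phi_{\ell-n}C_nw=0$, so $C_nw=0$ for all $n$. Then $Kw=0$, and $w=0$ by Section II. Since the dimensions agree, $\Phi_\ell$ is bijective.

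No commutator (S2) produces $C_1$, so $\eta(C_n)=-f\delta_{n1}$ extends to an algebra homomorphism $\eta:\mathcal U\to\mathbb C$. Set $\chi_\ell=p\,\Phi_\ell^{-1}(\eta|_{\mathcal U_\ell})$. From $\eta(XC_n)=\eta(X)\eta(C_n)$ we get

$$
C_n\chi_\ell=-f\delta_{n1}\chi_{\ell-1},
$$

which is Eq. (S1). Multiplying by $J_{-n}$ and summing over $n$ shows that these vectors are those of Eq. (7). They are continuous at $p=0$, so Eq. (S1) holds there too.

*Normalizability.* Let $\hat\ell'=\sum_{n\ge2}J_{-n}J_n$ and $y=\|\hat\ell'^{1/2}\chi_\ell\|$, with $\ell\ge2$. The Cauchy–Schwarz inequality gives $\|R_2\chi_\ell\|\le\sqrt\ell\,y$ and $\|J_2\chi_\ell\|\le y$. Since $a_1^\dagger a_1=\ell-\hat\ell'$, we also have $\|J_1^2\chi_\ell\|\ge(\ell-1)\|\chi_\ell\|-\sqrt\ell\,y$. The constraint $C_2\chi_\ell=0$ then implies

$$
(\ell-1)\|\chi_\ell\|\le2\big(\sqrt\ell+|c_2|/g\big)\,y.
$$

Because $\gamma_n\ge\nu n$ for $n\ge2$, Eq. (7) gives

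$$
\nu y^2\le-{\rm Im}\langle\chi_\ell|K|\chi_\ell\rangle\le f\sqrt\ell\,\|\chi_\ell\|\,\|\chi_{\ell-1}\|.
$$

Combining these inequalities,

$$
\|\chi_\ell\|\le\frac{8f\sqrt\ell\,(\ell+|c_2|^2/g^2)}{\nu(\ell-1)^2}\,\|\chi_{\ell-1}\|.\tag{S3}
$$

Thus $\|\chi_\ell\|^2$ is bounded by a constant times $({\rm const}\cdot f)^{2\ell}/\ell!$. Since $\hat n\le\hat\ell$, $Z$ and all moments converge for every $f$, which justifies the manipulations above. The state (8) is manifestly positive. Its trace and moments follow from the one-mode identity $\sum_ka^{\dagger k}a^k/k!=2^{a^\dagger a}$.

## IV. Recovery of the Cubic Damping

Set $\gamma_1=0$ and let $|q|\to\infty$ with $\kappa_2=-g^2/(2q)$ fixed. At level $\ell$, all states except $|\ell\rangle\propto a_1^{\dagger\ell}|0\rangle$ have diagonal elements of order $q$, while the couplings are of order $|q|^{1/2}$. Hence

$$
K^{-1}\to\frac{|\ell\rangle\langle\ell|}{\ell p+\kappa_2\ell(\ell-1)/2},\qquad|\chi_\ell\rangle\to\frac{(-f)^\ell\,|\ell\rangle}{\sqrt{\ell!}\,\prod_{k=1}^{\ell-1}(p+k\kappa_2/2)}.
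$$

The bound (S3) is uniform in this limit, so the whole state converges. The result is the one-mode solution [4,5], for which $\langle a_1\rangle=-f\langle\psi|(p+\kappa_2\hat\ell/2)^{-1}|\psi\rangle$.

At $p=0$ the weight of level $\ell$ in $\psi$ is proportional to $(8f^2/|\kappa_2|^2)^\ell/[\ell!\,((\ell-1)!)^2]$. For $f\gg|\kappa_2|$ it is sharply peaked at $\ell=2(f/|\kappa_2|)^{2/3}$. This gives $|\langle a_1\rangle|\simeq(f/|\kappa_2|)^{1/3}$.

## V. Strong-Drive Limit

Let $h=g/(2f)\le1$ and $u_n=\sqrt h\,J_n$ for $n\neq0$. Introduce the number $u_0=\sqrt{2h}\,(\omega_d-\omega)/g=4\sqrt2\,r/\pi$, and define

$$
u(\theta)=\sum_nu_ne^{in\theta},\qquad t_n=\frac12\sum_{k\in\mathbb Z}{:}u_ku_{n-k}{:},\qquad D=\sum_{n\ge1}n^2u_{-n}u_n.
$$

In particular $t_0=h\hat\ell+u_0^2/2$. Conjugating Eq. (S1) by $2^{\hat n/2}$ gives

$$
Q_n\psi=0,\qquad Q_n=t_n+z_nu_n+\delta_{n1},\qquad z_n=\frac{\sqrt{2h}}g\,[q(n-1)-i\gamma_1].\tag{S4}
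$$

In this section brackets denote averages in $\psi$, so the physical amplitude is $\sqrt{f/g}\,\langle u_1\rangle$. We write $\oint=\int_0^{2\pi}d\theta/2\pi$. Constants $C$ are independent of $h$ and of the cutoff $M$ introduced below, and are uniform for bounded $u_0$.

The plan is to bound the energy, pass to a classical probability measure, and show that this measure sits on a single waveform. The second identity below is an operator version of an idea from compensated compactness [14].

*Two identities.* The operator $\sum_{n\ge1}nu_{-n}t_n$ is Hermitian and commutes with $t_0$. For any vector $\Psi$ with finite moments we therefore have the energy balance

$$
\sum_{n\geq1}n|{\rm Im}\,z_n|\,\|u_n\Psi\|^2={\rm Im}\langle\Psi|u_{-1}|\Psi\rangle-{\rm Im}\sum_{n\geq1}n\langle u_n\Psi|Q_n\Psi\rangle.\tag{S5}
$$

For $\Psi=\psi$ the last sum vanishes, and the same holds with a factor $t_0$ inserted on the left of every operator. Let $B=\langle(1+t_0)^2\rangle$, which is finite by Eq. (S3). Using $u_{-1}u_1\le t_0$ and $n^2\le2n(n-1)$ for $n\geq2$, we obtain

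$$
\sqrt h\,\langle D\rangle\le CB^{1/2},\qquad\sqrt h\,\langle t_0D\rangle\le CB.\tag{S6}
$$

Next, let $\varphi(\theta)$ be a real function or a Hermitian field linear in $u$. Put $O={:}3\varphi u'+\varphi'u{:}$, whose Fourier components are $O_n=i\sum_k(3n-2k){:}\varphi_ku_{n-k}{:}$. For commuting fields $Ou^2=(\varphi u^3)'$, so $\sum_{n\in\mathbb Z}{:}O_{-n}t_n{:}=0$. Hence

$$
\sum_{n\ge1}(O_{-n}Q_n+{\rm H.c.})=-O_0t_0+O_1+O_{-1}+\sum_{n\ge1}(z_nO_{-n}u_n+{\rm H.c.})+\mathcal C,\tag{S7}
$$

where $\mathcal C$ collects the contractions produced by normal ordering.

*Energy bound.* Choose $\varphi_k=u_k/(ik)$ for $|k|>M$ and $\varphi_k=0$ otherwise. Then $O_n=\sum_{|k|>M}(1+3l/k){:}u_ku_l{:}$ with $l=n-k$. Define

$$
S_M[\phi]=\sum_{j,k>M}\phi_{j-k}\,u_{-j}u_k,
$$

which is a nonnegative operator when $\phi(\theta)\ge0$. The left side of Eq. (S7) has zero mean in $\psi$. The terms on the right are as follows.

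(i) We have $O_0=-4S_M[1]$. Also $\langle O_1+O_{-1}\rangle=-4\langle S_M[2\cos\theta]\rangle$, up to an error at most $C\big(B^{1/2}/(M+1)+\|u_M\psi\|\|u_{M+1}\psi\|\big)$.

(ii) The only contractions in $O_{-n}t_n$ pair $u_{-n-j}u_j$ with $u_{-j}u_{n+j}$. Each gives $u_{-n-j}u_{n+j}$ with a coefficient of modulus at most $5h(n+j)$. Summing these and the similar contraction in $O_0t_0$ gives $|\langle\mathcal C\rangle|\le Ch\langle D\rangle$.

(iii) Each monomial of $z_nO_{-n}u_n$ with $l\ne0$ is $u_{-i-j}u_iu_j$ or its adjoint, with $i,j\geq1$. Its coefficient is at most $C\sqrt h\,(i+j)^2/|k|$, where $|k|>M$ is one of $i$, $j$, $i+j$. At fixed $i+j$ we have $\sum k^{-2}\le C/(M+1)$. Moreover $\sum_{i,j}(i+j)^2\|u_iu_j\psi\|^2\le4\langle t_0D\rangle$. By Cauchy–Schwarz these terms total at most $C[h\langle D\rangle\langle t_0D\rangle/(M+1)]^{1/2}$. The terms with $l=0$ total at most $C\sqrt h\,\langle D\rangle/(M+1)$.

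Together with Eq. (S6), this gives

$$
\big|\langle t_0S_M[1]\rangle-\langle S_M[2\cos\theta]\rangle\big|\le C\Big[\big(\sqrt h+(M+1)^{-1/2}\big)B^{3/4}+\|u_M\psi\|\|u_{M+1}\psi\|\Big].\tag{S8}
$$

For $M=0$ we have $S_0[1]=t_0-u_0^2/2$ and $|\langle S_0[2\cos\theta]\rangle|\le2\langle t_0\rangle$. Thus $B\le C(1+B^{3/4})$, so $B$ is bounded and $\langle\hat\ell\rangle\le C/h$.

At fixed $\omega$ we have $\chi_\ell\propto f^\ell$. Hence $\langle e^{2h\hat\ell}\rangle=Z(fe^h)/Z(f)$ and $d\ln Z/d\ln f=2\langle\hat\ell\rangle$. Increasing $f$ reduces both $h$ and $|u_0|$, so integration gives $\langle e^{2t_0}\rangle\le C$.

*Classical limit.* Along a subsequence $h\to0$, the means of all polynomials in $t_0$ and the $u_n$ converge. Commutators are $O(h)$, so the limit is a functional on commuting polynomials that is nonnegative on squares. Such a functional is given by a probability measure if the moments of each variable satisfy Carleman's condition [15]. The exponential bound ensures this, and it also makes polynomials dense in $L^2$ of the measure.

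Write $\mathbb E$ for the limiting average and $e$ for the limit of $t_0$. Put $W(\theta)=e-2\cos\theta$. Since $\oint u^2/2\le e$, the field $u$ is square integrable.

Let $F$ be any polynomial in these variables, and set $\Psi=F\psi$. Below, constants may depend on $F$ and on the test function. We have $[t_n,u_k]=-hku_{n+k}$, and $Q_n-\delta_{n1}$ lowers the level by $n$. Equation (S4) therefore gives $\sum_n\|Q_n\Psi\|^2=O(h^2)$. Equation (S5) then gives $\langle\Psi|D|\Psi\rangle=O(h^{-1/2})$.

*No energy is left at small scales.* Let $\phi$ be a real trigonometric polynomial and take $M$ larger than its degree. Then

$$
\sum_n\phi_{-n}t_n=\tfrac12\oint\phi\,{:}u_{\le M}^2{:}+S_M[\phi]+\dots,
$$

where $u_{\le M}$ keeps the modes $|n|\le M$. The omitted terms involve a fixed number of modes near $M$. They vanish when $h\to0$ and then $M\to\infty$, because $u$ is square integrable.

For each $n\ge1$ we have $t_n\Psi=-\delta_{n1}\Psi+O(\sqrt h)$. With $\sigma=W-u^2/2$, it follows that

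$$
\lim_{M\to\infty}\lim_{h\to0}\langle\Psi|S_M[\phi]|\Psi\rangle=\mathbb E\Big[|F|^2\oint\phi\,\sigma\Big].
$$

The left side is nonnegative for $\phi\ge0$, and $F$ is arbitrary. Hence $0\le\sigma\le W$ almost surely. The same double limit of Eq. (S8) gives $\mathbb E\oint W\sigma=0$, and so $\sigma=0$. Therefore $e\ge2$ and

$$
u=s(\theta)\sqrt{2W},\qquad s=\pm1.\tag{S9}
$$

*Selection of the shock.* Now let $\varphi\ge0$ be a fixed trigonometric polynomial, and average Eq. (S7) in $\Psi$. The left side is $O(h^{3/4})$, by Cauchy–Schwarz and the two bounds on $\Psi$. Only finitely many contractions occur, so $\mathcal C$ contributes $O(h)$. The $z_n$ terms equal

$$
-\frac{6\sqrt{2h}\,\nu}g\Big\langle\Psi\Big|\sum_{j,k\ge1}jk\,\varphi_{j-k}u_{-j}u_k\Big|\Psi\Big\rangle+O(h^{1/4}),
$$

and the displayed term is nonpositive. In the limit we obtain $\mathbb E[|F|^2\oint OW]\le0$ for all $F$. Integrating by parts and using Eq. (S9), we find that almost surely

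$$
\oint u\,(2\varphi'W+3\varphi W')=2\sqrt2\oint s\,(\varphi W^{3/2})'\ge0.
$$

By approximation this holds for all smooth $\varphi\ge0$. Hence $s$ is nonincreasing wherever $W>0$.

If $e>2$, then $W>0$ on the whole circle and $s$ is constant. This forces $|u_0|=\oint\sqrt{2W}>4\sqrt2/\pi$, that is, $|r|>1$.

For $|r|\le1$ we must therefore have $e=2$. Then $u=2\sqrt2\sin(\theta/2)$ on $(0,\theta_s)$, and $u$ has the opposite sign on $(\theta_s,2\pi)$. The condition $\oint u=u_0$ fixes $\cos(\theta_s/2)=-r$. Direct integration gives

$$
u_1=\oint ue^{-i\theta}=-\frac{8\sqrt2}{3\pi}\Big[\tfrac32r-r^3+i(1-r^2)^{3/2}\Big].
$$

For $|r|>1$, the case $e=2$ is impossible, and $e$ is fixed by $\oint\sqrt{2W}=|u_0|$. Then $|u_1|=\oint2\sin^2\theta/\sqrt{2W}$, which decreases with $|r|$.

In both cases the limiting measure is concentrated on one waveform, so the limit does not depend on the subsequence. This proves Eq. (9). The half-maximum points are $r=\pm1$, so $\Gamma\simeq8\sqrt{2fg}/\pi$. Inserting Eq. (2) gives Eq. (10).
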